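\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GG}{\mathfrak{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Number of Generators of Semisimple Profinite Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
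\maketitle

This article determines, for every $d$, which Cartesian products of nonabelian finite simple groups are profinite completions of $d$-generated groups. In particular, it answers a question of Kassabov and Nikolov \cite{KN}: a $d$-generated product of alternating groups need not be the completion of a $d$-generated group, but it is always the completion of a $(d+1)$-generated one.

\tableofcontents

\subsection*{Terminology}

A \emph{simple group} is a nonabelian finite simple group. The \emph{degree} of $\Alt(n)$ is $n$, and the degree of a classical group is the dimension of its natural module. Orthogonal groups of odd dimension in characteristic $2$ are treated as symplectic groups. The other coincidences between families occur in bounded degree and will not matter.

A group is \emph{$d$-generated} if it is generated by at most $d$ elements; for profinite groups this is meant topologically. The profinite completion of $\Gamma$ is written $\widehat{\Gamma}$. Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$. We write $[5]$ for $\{1,\ldots,5\}$.

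\subsection*{Scope}

We use the classification of finite simple groups, standard facts about classical groups \cite{KL,Taylor}, and a few published theorems which are stated where they are needed. Everything else is proved here. Kassabov and Nikolov also ask whether the discrete group can be chosen to have property $(\tau)$. We do not address that question; see \cite{BK} for work on it.

\subsection*{Attributions}

The problem and the notion of a \emph{frame} come from \cite{KN}. Studying a frame through its quotient by the direct sum of the factors is the point of view of \cite{KS}. Three older ideas appear in the construction. Isolating one coordinate of a wreath product by a commutator is due to B.~H. and H.~Neumann \cite{NN}. The collapse of a nonabelian wreath product in its finite quotients is due to Gruenberg \cite{Gruenberg}. That a relation $y^p=1$ costs little when $p$ is large is the principle behind the torsion groups of Osin \cite{Osin} and Schlage-Puchta \cite{SP}.

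\section{Products of Simple Groups and Profinite Completions}

Whether a product of simple groups is topologically $d$-generated is decided by a count which goes back to Hall. We recall it in \S\ref{classical}, together with what is known about realizing such products as completions. In \S\ref{obstructions} we describe two further conditions that a completion must satisfy. The main theorem, stated in \S\ref{statement}, says that there are no others.

\subsection{Earlier Results}\label{classical}

\begin{definition}
A \emph{multiplicity function} assigns an integer $f(S)\geq 0$ to each isomorphism class of simple groups $S$. It determines a profinite group
$$\GG_f=\prod_S S^{f(S)}.$$
We say that $f$ has \emph{growing degree} if, for every $r$, all but finitely many of the groups $S$ with $f(S)>0$ are alternating or classical of degree at least $r$.
\end{definition}

Call two generating $d$-tuples of $S$ \emph{equivalent} if an automorphism of $S$ carries one to the other, and let $h_d(S)$ be the number of equivalence classes. The group $\Aut(S)$ acts freely on generating tuples, so $h_d(S)\leq |S|^{d-1}$.

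\begin{proposition}[Hall \cite{Hall}]\label{hall}
A $d$-tuple of elements of $\GG_f$ generates a dense subgroup if and only if, for every $S$, its $f(S)$ projections to $S$ are pairwise inequivalent generating tuples. In particular, $\GG_f$ is $d$-generated if and only if $f(S)\leq h_d(S)$ for all $S$.
\end{proposition}

\begin{example}\label{dixon}
Two random elements generate $\Alt(n)$ with probability tending to $1$ \cite{Dixon}. Hence $h_d(\Alt(n))=(\tfrac12+o(1))\,|\Alt(n)|^{d-1}$ for $d\geq 2$.
\end{example}

A dense subgroup $\Gamma\subseteq\GG_f$ gives a surjection $\widehat{\Gamma}\to\GG_f$. This is usually far from injective, since $\Gamma$ tends to have finite quotients that are invisible in $\GG_f$. Segal \cite{Segal} showed that the upper composition factors of a finitely generated group can be prescribed, using groups acting on trees. Pyber \cite{Pyber} realized groups of the form $\widehat{\Z}\times\prod_n\Alt(n)^{f(n)}$ as completions. The extra factor $\widehat{\Z}$ was removed by Kassabov and Nikolov.

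\begin{theorem}[{\cite[Theorem 4]{KN}}]\label{kn}
Suppose that $f$ has growing degree and that $f(S)<|S|^c$ for all $S$, where $c$ is a positive integer. Then $\GG_f$ is the profinite completion of a group with $22(c+1)$ generators.
\end{theorem}

Their proof rests on the congruence subgroup property for elementary matrix groups over a noncommutative ring. More recently, Kionke and Schesler \cite{KS} realized certain particular products of simple groups with two generators. The general problem of the number of generators was posed in \cite{KN} as follows.

\begin{question}[{\cite[Question 5]{KN}}]\label{mainq}
Let $\GG$ be a $d$-generated Cartesian product of alternating groups. Is $\GG$ the profinite completion of a $d$-generated residually finite group?
\end{question}

Kassabov and Nikolov expected a negative answer, but had no counterexample.

\subsection{Two Obstructions}\label{obstructions}

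The first obstruction is of a familiar kind (compare \cite[Example 1]{KN}) and does not involve the number of generators.

\begin{proposition}\label{degree}
If $\GG_f\simeq\widehat{\Gamma}$ for a finitely generated group $\Gamma$, then $f$ has growing degree.
\end{proposition}

\begin{proof}
Otherwise $\Gamma$ maps onto infinitely many pairwise nonisomorphic simple groups $S_i$ of Lie type and bounded rank. These embed in groups $\GL_k(F_i)$, with $k$ fixed and $F_i$ a field. A nonprincipal ultraproduct gives a homomorphism $\rho:\Gamma\to\GL_k(F)$ for some field $F$.

If $\rho(\Gamma)$ were finite, then $\ker\rho$ would be finitely generated, and so would map trivially to infinitely many $S_i$. This is impossible, as the orders $|S_i|$ tend to infinity. So $\rho(\Gamma)$ is an infinite finitely generated linear group. By Platonov's theorem \cite[Theorem 4.7]{Wehrfritz}, it has a subgroup of finite index which is residually a finite $\ell$-group for some prime $\ell$. Thus some open subgroup of $\GG_f$ has arbitrarily large finite $\ell$-quotients. But an open subgroup contains the product of all but finitely many simple factors, and this product has no nontrivial $\ell$-quotient.
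\end{proof}

The second obstruction arises because a single relation excludes almost all generating tuples of a large simple group.

\begin{theorem}[Larsen--Shalev \cite{LS}]\label{ls}
For every nontrivial element $w$ of the free group of rank $d$, there is an $\epsilon>0$ such that, for all but finitely many simple groups $S$, the equation $w=1$ has at most $|S|^{d-\epsilon}$ solutions in $S^d$.
\end{theorem}

\begin{proposition}\label{gap}
If $\GG_f\simeq\widehat{\Gamma}$ for a $d$-generated group $\Gamma$, then there is an $\epsilon>0$ such that $f(S)\leq|S|^{d-1-\epsilon}$ for all but finitely many $S$.
\end{proposition}

\begin{proof}
The group $\Gamma$ has no nontrivial finite abelian quotient, so a generating $d$-tuple satisfies a nontrivial relation $w=1$. By Proposition \ref{hall}, its projections to $S$ and their images under $\Aut(S)$ give $f(S)|\Aut(S)|\geq f(S)|S|$ distinct solutions of $w=1$. Now apply Theorem \ref{ls}.
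\end{proof}

\subsection{The Classification}\label{statement}

\begin{theorem}\label{main}
Let $d\geq 2$, and let $f$ be a multiplicity function. Then $\GG_f$ is the profinite completion of a $d$-generated residually finite group if and only if the following conditions hold:
\begin{itemize}
\item[$(a)$] The profinite group $\GG_f$ is $d$-generated.
\item[$(b)$] The function $f$ has growing degree.
\item[$(c)$] There is an $\epsilon>0$ such that $f(S)\leq|S|^{d-1-\epsilon}$ for all but finitely many $S$.
\end{itemize}
\end{theorem}

Condition $(a)$ is clearly necessary, and so are $(b)$ and $(c)$ by Propositions \ref{degree} and \ref{gap}. Sufficiency will be proved in \S\ref{proof}.

\begin{remark}
The difficulty in the converse is that $\epsilon$ may be arbitrarily small. The group $\Gamma$ must then have nearly as many maps onto each $S$ as a free group of rank $d$ has, on a logarithmic scale. At the same time it must satisfy enough relations to lose every other finite quotient.
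\end{remark}

\begin{remark}
Our construction does not use Theorem \ref{kn}, so it also gives a new proof of that result, with $c+2$ generators in place of $22(c+1)$ whenever $\GG_f$ is $(c+2)$-generated.
\end{remark}

\section{Frames and Decompositions}

Two preparations are needed. In \S\ref{frames} we reduce the computation of a profinite completion to a statement about a single quotient group. In \S\ref{blocks} we set up a language in which alternating and classical groups can be handled together.

\subsection{A Criterion for Frames}\label{frames}

Let $\{T_i\}_{i\in I}$ be simple groups. Following \cite{KN}, a finitely generated subgroup $\Gamma\subseteq\prod T_i$ is a \emph{frame} if it contains $\bigoplus T_i$ and the map $\widehat{\Gamma}\to\prod T_i$ is an isomorphism.

\begin{proposition}\label{criterion}
Let $\Gamma\subseteq\prod T_i$ be dense and finitely generated, and put $D=\Gamma\cap\bigoplus T_i$. If $\Gamma/D$ has no nontrivial finite quotient, then $\Gamma$ is a frame.
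\end{proposition}

\begin{proof}
Let $\phi:\Gamma\to Q$ be a surjection onto a finite group. Since $Q/\phi(D)$ is a quotient of $\Gamma/D$, we have
\begin{equation}\label{onto}
\phi(D)=Q.
\end{equation}

For a finite set $F\subseteq I$, put $T_F=\prod_{i\in F}T_i$. The subgroup $D\cap T_F$ is normalized by $\Gamma$, which projects onto $T_F$. It is therefore normal in $T_F$, and so is a product of some of the factors. It follows that $D$ is the direct sum of some of the $T_i$. Applying (\ref{onto}) to the projection $\Gamma\to T_i$ shows that every factor occurs, so $D=\bigoplus T_i$.

Now let $\phi$ be arbitrary. The group $D\cap\ker\phi$ is normal of finite index in $D$, so it equals $\bigoplus_{i\notin F}T_i$ for some finite set $F$. By (\ref{onto}), $\phi$ restricts to an isomorphism $T_F\simeq Q$. The kernel of the projection $\Gamma\to T_F$ centralizes $T_F$, so its image under $\phi$ is central in $Q$, hence trivial. Thus every finite quotient of $\Gamma$ factors through some $T_F$. As $\Gamma$ is dense, this proves the claim.
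\end{proof}

\subsection{Decompositions of the Natural Representation}\label{blocks}

\begin{notation}
Let $S$ be alternating or classical of large degree. We attach to it an object $V$ and the group $G^+$ of automorphisms of $V$, as follows.
\begin{itemize}
\item If $S$ is alternating, then $V$ is a finite set and $G^+=\Sym(V)$.
\item If $S$ is linear, then $V$ is a vector space and $G^+=\GL(V)$.
\item Otherwise $V$ is a vector space with an alternating, hermitian or quadratic form, whose associated pairing is nondegenerate, and $G^+$ is the group of isometries.
\end{itemize}
Let $G$ be the commutator subgroup of $G^+$. Then $S$ is the quotient of $G$ by its center, which consists of scalars (and is trivial in the alternating case).

In the three cases, $V=U_1\boxplus\cdots\boxplus U_k$ denotes a partition, a direct sum, and an orthogonal direct sum, respectively. The \emph{size} of a summand is its cardinality or its dimension. An element of $G^+$ is \emph{supported on} a summand $U$ if it preserves $U$ and fixes the other summands pointwise. Elements supported on different summands commute. Let $G(U)$ be the commutator subgroup of the group of elements supported on $U$. In the linear case this also depends on the other summands, but there all our summands will be spanned by subsets of one fixed basis.

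A \emph{block} is a point, a line, or a hyperbolic plane, respectively. For a finite set $J$, let $V_J$ be a sum of blocks indexed by $J$; the group $\Sym(J)$ acts on it by permuting the blocks. Then $V$ is the sum of $N$ blocks and a summand of size at most $2$, where $N$ is the degree of $S$ in the first two cases and the Witt index in the third.
\end{notation}

We will use three standard facts.
\begin{itemize}
\item[$(B1)$] If $U$ has a summand consisting of five blocks, then $G(U)$ is quasisimple. In particular it is perfect and is generated by two elements \cite{Steinberg}.
\item[$(B2)$] Fix $0<\kappa<1$. If $|J|=(\kappa+o(1))N$ as $N\to\infty$, then $|G(V_J)|\geq|S|^{\kappa^2-o(1)}$, uniformly in the field. This follows from the order formulas.
\item[$(B3)$] If a summand $Z$ of $V$ has size at most $|J|$, then $V_J$ has a summand isomorphic to $Z$. In the presence of a form, this holds because the sum of $Z$ and its negative is hyperbolic.
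\end{itemize}

\begin{lemma}\label{overlap}
Let $U=W_0\boxplus W_1\boxplus W_2$ be a summand of $V$, where $W_0$ has a summand consisting of five blocks. Then $G(U)$ is generated by $G(W_0\boxplus W_1)$ and $G(W_0\boxplus W_2)$.
\end{lemma}

\begin{proof}
In the alternating case, $G(U)$ is generated by the $3$-cycles through two fixed points of $W_0$. In the linear case, it is generated by the elementary matrices having one index equal to a fixed index in $W_0$. Each of these generators lies in one of the two subgroups.

In the remaining case, choose a hyperbolic pair $e,e'$ in $W_0$. For a nondegenerate subspace $U'$ containing $e$ and $e'$, let $Q_e(U')$ be the group of isometries supported on $U'$ which fix $e$ and act trivially on $e^\perp/\langle e\rangle$. It is the unipotent radical of the stabilizer of $\langle e\rangle$ in $G(U')$, and $G(U)$ is generated by the two opposite radicals $Q_e(U)$ and $Q_{e'}(U)$.

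An element of $Q_e(U')$ sends $e'$ to $e'+v+\alpha e$, with $v\in U'\cap\langle e,e'\rangle^\perp$. Taking $v$ defines a homomorphism onto $U'\cap\langle e,e'\rangle^\perp$. Its kernel consists of elements supported on $\langle e,e'\rangle$, and does not depend on $U'$. Hence $Q_e(U)$ is generated by $Q_e(W_0\boxplus W_1)$ and $Q_e(W_0\boxplus W_2)$. The same holds for $e'$.
\end{proof}

\section{Proof of the Classification}\label{proof}

We now prove that the conditions of Theorem \ref{main} are sufficient. Fix $d\geq2$ and $\epsilon>0$. The argument has five steps.
\begin{itemize}
\item[$(1)$] In \S\ref{generators} we cut $V$ into a fixed number of equal \emph{slots} and a small remainder. We reserve $57$ slots, and define $d$-tuples in $G$ which depend on $d-1$ arbitrary elements supported on the other slots.
\item[$(2)$] Each generator is a product of commuting elements of distinct prime orders. In \S\ref{twists} we recover these elements and show that they generate a copy $K$ of $\Alt(57)$, together with four twisted copies of $K$.
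\item[$(3)$] In \S\ref{counting} we show that the tuples generate $S$ and are pairwise inequivalent. Since the reserved slots are a small part of $V$, there are at least $|S|^{d-1-\epsilon}$ of them.
\item[$(4)$] In \S\ref{cancel} we show that, modulo elements of finite support, $K$ dies in every finite quotient and takes all the generators with it.
\item[$(5)$] In \S\ref{assembly} we conclude by Proposition \ref{criterion}.
\end{itemize}

\subsection{The Generators}\label{generators}

Choose a prime $p>53$ so large that $\kappa=(p-3)/(p+54)$ satisfies
\begin{equation}\label{kappa}
\kappa^2(d-1)>d-1-\epsilon.
\end{equation}
The following data do not depend on $S$.

\begin{notation}\label{cycles}
Let $\Theta=\{1,\ldots,57\}$ and $\Psi=\{\psi_1,\ldots,\psi_{p-3}\}$. Put $\Sigma=\Theta\sqcup\Psi$ and $K=\Alt(\Theta)$. Define elements of $\Alt(\Sigma)$ by
\begin{align*}
t_1&=(1\ 2\ 3\ 4\ 5), & y_1&=(6\ 7\ 8\ \psi_1\ \cdots\ \psi_{p-3}),\\
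t_2&=(5\ 6\ \cdots\ 57), & y_2&=(1\ 2\ 3\ \psi_1\ \cdots\ \psi_{p-3}).
\end{align*}
Let $\sigma_1,\ldots,\sigma_4$ be disjoint cycles of lengths $7,11,13,17$ on the $48$ points $9,\ldots,56$. Then $t_1,y_1,\sigma_1,\ldots,\sigma_4$ are disjoint cycles of distinct prime lengths, and so are $t_2,y_2$.

A \emph{quintuple} is an ordered list of five distinct elements of $\Theta$. For each $j$, fix a quintuple $I_j$ in the support of $\sigma_j$.
\end{notation}

\begin{lemma}\label{perm}
These permutations have the following properties.
\begin{itemize}
\item[$(i)$] The elements $t_1$ and $t_2$ generate $K$.
\item[$(ii)$] For each $j$, the group $K$ is generated by $\sigma_j$ and $\Alt(\Theta\setminus I_j)$.
\item[$(iii)$] The group $\Alt(\Sigma)$ is generated by $y_1$ and $K$.
\item[$(iv)$] For $i=1,2$, there is an element $\lambda_i\in K$ such that $y_i\lambda_i$ is a cycle of length $p-2$.
\end{itemize}
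\end{lemma}

\begin{proof}
The group in $(i)$ is transitive on $57$ points and contains a cycle of prime length $53>57/2$, so it is primitive. It contains a $5$-cycle, so it is $K$ by Jordan's theorem \cite[Theorem 13.9]{Wielandt}.

For $(ii)$, the translates of $\Theta\setminus I_j$ under the powers of $\sigma_j$ cover $\Theta$, and they all contain the fixed points of $\sigma_j$ in $\Theta$. The alternating groups on these translates therefore generate $K$. Assertion $(iii)$ is proved in the same way.

For $(iv)$, if $y_i=(\alpha\ \beta\ \gamma\ \psi_1\ \cdots\ \psi_{p-3})$, take $\lambda_i=(\alpha\ \gamma\ \beta)$. Then $y_i\lambda_i=(\gamma\ \psi_1\ \cdots\ \psi_{p-3})$.
\end{proof}

For the rest of this section, $S$ is alternating or classical, of degree sufficiently large in terms of $p$, $d$ and $\epsilon$.

\begin{construction}\label{slots}
Let $m=m(S)$ be the largest integer with $5^{m-1}\leq\sqrt N$. Let $Y=[5]^{m-1}\times Y_0$, where the finite set $Y_0$ is as large as possible subject to $|\Sigma|\,|Y|\leq N$. We obtain a decomposition
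$$V=V_{\Sigma\times Y}\boxplus Z,$$
where $Z$ has size at most $2|\Sigma|\sqrt N+2$. As $N$ is large, we may assume that $|Y|\geq5$ and that the size of $Z$ is at most $|Y|$.

The \emph{slots} are the summands $V_{\{\theta\}\times Y}$ for $\theta\in\Sigma$. The group $\Alt(\Sigma)$ permutes them and fixes $Z$ pointwise. Being perfect, it is thereby a subgroup of $G$.

Put $E=[5]\times Y=[5]^m\times Y_0$. We choose four automorphisms of $V_E\boxplus Z$:
\begin{itemize}
\item The element $g_1$ is the permutation of $E$ which cyclically shifts the $m$ coordinates in $[5]^m$.
\item The elements $g_2$ and $g_3$ generate $G(V_E)$, which is possible by $(B1)$.
\item Using $(B3)$, choose a summand $Z'$ of $V_{\{1\}\times Y}$ and an isomorphism $Z\simeq Z'$. The element $g_4$ exchanges $Z$ and $Z'$ by this isomorphism, and fixes the remaining summands pointwise.
\end{itemize}
The first three fix $Z$ pointwise. A quintuple $I$ identifies $E$ with $I\times Y$, and so turns $g_j$ into an element $g_{j,I}\in G^+$ supported on $V_{I\times Y}\boxplus Z$. For $k\in K$ we have
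\begin{equation}\label{equivariance}
(g_{j,I})^k=g_{j,I^k}.
\end{equation}
Set $s_j=\sigma_j^{\,g_{j,I_j}}$. This lies in $G$, because $G$ is normal in $G^+$.
\end{construction}

\begin{definition}\label{tuple}
Let $A=V_{\Psi\times Y}$. For $h=(h_2,\ldots,h_d)\in G(A)^{d-1}$, define a $d$-tuple $x(h)=(x_1,\ldots,x_d)$ in $G$ by
$$x_1=t_1\,y_1\,s_1s_2s_3s_4,\qquad x_2=t_2\,y_2^{\,h_2},\qquad x_i=y_2^{\,h_i}\quad(3\leq i\leq d).$$
\end{definition}

\begin{remark}\label{powers}
The element $s_j$ is supported on the slots moved by $\sigma_j$, together with $Z$ if $j=4$. The element $y_2^{h_i}$ is supported on the slots moved by $y_2$. So the six factors of $x_1$ commute and have distinct prime orders, and the same is true of the two factors of $x_2$. Each factor is therefore a power of $x_1$ or $x_2$, with an exponent that does not depend on $S$ or $h$.
\end{remark}

\subsection{Twisted Copies of $K$}\label{twists}

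The next lemma will be used both in a single group and in an infinite product. In a product of groups of the form $G^+$, all the elements above are formed coordinatewise, and $\Alt(\Sigma)$ is embedded diagonally.

\begin{lemma}\label{twist}
In any product of groups $G^+$, let $H$ be the subgroup generated by $x_1$ and $t_2$. Then $H$ contains:
\begin{itemize}
\item[$(i)$] the group $\Alt(\Sigma)$, and in particular $K$;
\item[$(ii)$] the groups $K_j=K^{g_{j,I_j}}$ for $1\leq j\leq4$;
\item[$(iii)$] the elements $g_{j,I'}^{-1}\,g_{j,I}$, for all $j$ and all quintuples $I$ and $I'$.
\end{itemize}
Moreover, $s_j\in K_j$ and $K\cap K_j\neq1$.
\end{lemma}

\begin{proof}
By Remark \ref{powers}, $H$ contains $t_1$, $y_1$ and the $s_j$. So $(i)$ follows from Lemma \ref{perm}.

Write $g=g_{j,I_j}$. This element centralizes $\Alt(\Theta\setminus I_j)$, which is therefore contained in $K\cap K_j$. By Lemma \ref{perm}$(ii)$, the group $K_j$ is generated by $\Alt(\Theta\setminus I_j)$ and $\sigma_j^g=s_j$. This proves $(ii)$ and the final assertion.

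For $k\in K$, the group $H$ now contains $k^{-1}k^g=(g^k)^{-1}g$. Since $K$ is transitive on quintuples, (\ref{equivariance}) shows that $H$ contains $g_{j,I}^{-1}\,g$ for every $I$. Then it also contains $(g_{j,I'}^{-1}\,g)(g_{j,I}^{-1}\,g)^{-1}=g_{j,I'}^{-1}\,g_{j,I}$.
\end{proof}

\subsection{Generation and Counting}\label{counting}

\begin{proposition}\label{generate}
The elements $x_1$ and $t_2$ generate $G$.
\end{proposition}

\begin{proof}
Let $H\subseteq G$ be the subgroup they generate, and choose pairwise disjoint quintuples $I,I',I''$. By Lemma \ref{twist}, $H$ contains
$$a=g_{2,I'}^{-1}\,g_{2,I},\qquad b=g_{3,I''}^{-1}\,g_{3,I}.$$
Elements supported on different slots commute, so $[a,b]=[g_{2,I},g_{3,I}]$. For the same reason, $a$ and $b$ act by conjugation on $G(V_{I\times Y})$ as its generators $g_{2,I}$ and $g_{3,I}$ do. Thus $H$ contains the normal closure in $G(V_{I\times Y})$ of the commutator of these two generators. The group is perfect, so this normal closure is all of $G(V_{I\times Y})$.

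Conjugating by $\Alt(\Sigma)$, we find that $H$ contains $G(V_{J\times Y})$ for every five-element subset $J\subseteq\Sigma$. Adding one slot at a time with Lemma \ref{overlap}, we obtain $G(V_{\Sigma\times Y})\subseteq H$.

It remains to include $Z$. The group $H$ contains $g_{4,I'}^{-1}\,g_{4,I}$, and $g_{4,I'}$ centralizes $G(V_{I\times Y})$. So $H$ contains the conjugate of $G(V_{I\times Y})$ by $g_{4,I}$. Write $V_{I\times Y}=W_0\boxplus Z'$, where $Z'$ is the summand that $g_{4,I}$ exchanges with $Z$. The conjugate in question is $G(W_0\boxplus Z)$. Apply Lemma \ref{overlap} with $W_1=Z'\boxplus V_{(\Sigma\setminus I)\times Y}$ and $W_2=Z$ to get $H=G$.
\end{proof}

\begin{proposition}\label{count}
The images in $S$ of the tuples $x(h)$, for $h\in G(A)^{d-1}$, are pairwise inequivalent generating tuples. Their number is at least $|S|^{d-1-\epsilon}$.
\end{proposition}

\begin{proof}
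They generate $S$ by Proposition \ref{generate}, since $t_2$ is a power of $x_2$.

Suppose that an automorphism of $S$ carries the image of $x(h)$ to the image of $x(h')$. By Remark \ref{powers} it fixes the images of $x_1$ and $t_2$, so it is the identity. Consequently $y_2^{h_i}$ and $y_2^{h_i'}$ differ by a central element of $G$, for each $i\geq2$. Both fix slot $4$ pointwise, so they are equal.

Thus $u=h_i h_i'^{-1}$ commutes with $y_2$. Since $u\in G(A)$, it fixes slot $1$ pointwise. It therefore fixes pointwise all the images of slot $1$ under powers of $y_2$, and these include every slot in $A$. So $u=1$, and $h=h'$.

Finally, $|\Psi\times Y|=(\kappa+o(1))N$. By $(B2)$ and (\ref{kappa}), we have $|G(A)|^{d-1}\geq|S|^{d-1-\epsilon}$ once the degree is large.
\end{proof}

\subsection{Cancellation in Finite Quotients}\label{cancel}

\begin{proposition}\label{die}
Let $\{(S_\nu,h_\nu)\}$ be a family of pairs as in Definition \ref{tuple}, such that for every $r$ only finitely many indices $\nu$ have $S_\nu$ of degree less than $r$. Let $\widetilde{\Gamma}\subseteq\prod_\nu G_\nu$ be generated by the $d$ elements $x_i=(x_i(h_\nu))_\nu$. Let $\phi$ be a homomorphism from $\widetilde{\Gamma}$ to a finite group, which is trivial on $\widetilde{\Gamma}\cap\bigoplus_\nu G_\nu$. Then $\phi$ is trivial.
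\end{proposition}

\begin{proof}
By Remark \ref{powers}, $\widetilde{\Gamma}$ contains $t_2$, and hence all the elements and subgroups listed in Lemma \ref{twist}. We proceed in three steps.
\begin{itemize}
\item[$(1)$] \emph{The map $\phi$ kills $K$.} Choose disjoint quintuples $I$ and $I'$. Put $u=g_{1,I'}^{-1}\,g_{1,I}\in\widetilde{\Gamma}$ and $B=\Alt(I)\subseteq K$. Choose $e\geq1$ with $\phi(u)^e=1$. The element $g_{1,I'}$ commutes with $B$ and with $g_{1,I}$, so $B^{u^e}$ is the conjugate of $B$ by $g_{1,I}^e$.

In the factor $G_\nu$, the group $B$ acts on $I\times Y=[5]^m\times Y_0$ through the first coordinate. If $m(S_\nu)>e$, then $B^{u^e}$ acts through a different coordinate, and so commutes with $B$. This holds for all but finitely many $\nu$. Hence $\phi(B)$ commutes with $\phi(B^{u^e})=\phi(B)$. As $B\simeq\Alt(5)$ is perfect, $\phi(B)=1$. As $K$ is simple, $\phi(K)=1$.

\item[$(2)$] \emph{The map $\phi$ kills each $s_j$.} The simple group $K_j\subseteq\widetilde{\Gamma}$ meets $K$ nontrivially, so $\phi(K_j)=1$, and $s_j\in K_j$.

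\item[$(3)$] \emph{The map $\phi$ kills the remaining factors of the generators.} Let $y$ be one of $y_1,y_2^{h_2},\ldots,y_2^{h_d}$, and let $\lambda\in K$ be the corresponding element of Lemma \ref{perm}$(iv)$. Each $h_i$ is supported on $A$, so it commutes with $\lambda$. Therefore
$$y^p=1\qquad\text{and}\qquad(y\lambda)^{p-2}=1.$$
Since $\phi(\lambda)=1$ and $p$ is prime to $p-2$, we get $\phi(y)=1$.
\end{itemize}
Every factor in Definition \ref{tuple} has now been killed, so $\phi(x_i)=1$ for all $i$.
\end{proof}

\subsection{Conclusion of the Argument}\label{assembly}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(a)$, $(b)$ and $(c)$, and take $\epsilon$ as in $(c)$. Call a simple group $S$ with $f(S)>0$ \emph{ordinary} if $f(S)\leq|S|^{d-1-\epsilon}$ and $S$ is alternating or classical, of degree large enough for \S\ref{generators}--\S\ref{counting} to apply. By $(b)$ and $(c)$, only finitely many $S$ with $f(S)>0$ fail to be ordinary.

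For each ordinary $S$, use Proposition \ref{count} to choose $f(S)$ of the tuples $x(h)$. For each of the other groups, use $(a)$ to choose any $f(S)$ pairwise inequivalent generating $d$-tuples. Together these choices define $d$ elements of $\GG_f$. By Proposition \ref{hall}, they generate a dense subgroup $\Gamma$, which is residually finite.

Let $D\subseteq\Gamma$ be the subgroup of elements with finite support. The group $\Gamma/D$ is the image of $\Gamma$ in the quotient of $\GG_f$ by the direct sum of its simple factors. This image is unchanged if we discard the finitely many factors which are not ordinary. It is therefore a quotient of $\widetilde{\Gamma}/(\widetilde{\Gamma}\cap\bigoplus G_\nu)$, where $\widetilde{\Gamma}$ is the group of Proposition \ref{die} attached to the ordinary factors; the hypothesis of that proposition holds by $(b)$. So $\Gamma/D$ has no nontrivial finite quotient. By Proposition \ref{criterion}, $\widehat{\Gamma}\simeq\GG_f$.
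\end{proof}

\section{Consequences and a Further Question}

In \S\ref{exact} we read off the least possible number of generators and answer Question \ref{mainq}. In \S\ref{copies} we settle a second question from \cite{KN}, which was proposed there as a way of extending Theorem \ref{kn} beyond simple groups.

\subsection{The Least Number of Generators}\label{exact}

\begin{corollary}\label{formula}
Suppose that $f$ has growing degree and that $\GG_f$ is infinite and finitely generated. Let $d$ be the least number of topological generators of $\GG_f$, and put
$$\alpha=\limsup_{f(S)>0,\ |S|\to\infty}\frac{\log f(S)}{\log|S|}.$$
Then $\alpha\leq d-1$. The least number of generators of a group with profinite completion $\GG_f$ is $d$ if $\alpha<d-1$, and is $d+1$ if $\alpha=d-1$.
\end{corollary}

\begin{proof}
We have $d\geq2$ and $f(S)\leq h_d(S)\leq|S|^{d-1}$. So $\alpha\leq d-1$, and condition $(c)$ of Theorem \ref{main} holds with $d+1$ in place of $d$. It holds for $d$ itself exactly when $\alpha<d-1$.
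\end{proof}

\begin{example}
Let $d\geq2$. By Example \ref{dixon}, the product
$$\prod_{n\geq n_0}\Alt(n)^{\lfloor|\Alt(n)|^{d-1}/3\rfloor}$$
is $d$-generated if $n_0$ is large. Here $\alpha=d-1$. The product is thus the completion of a $(d+1)$-generated group, but of no $d$-generated group. So Question \ref{mainq} has a negative answer for every $d\geq2$, and one extra generator always suffices.
\end{example}

\begin{example}
The product $\prod_{n\geq5}\Alt(n)$ is the completion of a $2$-generated group. So is $\prod_{n\geq5}\PSL_n(q_n)$, for any sequence of prime powers $q_n$. So is every $2$-generated product $\prod_n\Alt(n)^{f(n)}$ with $f(n)\leq(n!)^{0.99}$.
\end{example}

\subsection{Generation by Alternating Subgroups}\label{copies}

Suppose that a $d$-generated finite group is generated by subgroups isomorphic to $\Alt(n)$. Kassabov and Nikolov ask whether it is then generated by the images of a bounded number of homomorphisms from $\Alt(n)$, the bound depending only on $d$ \cite[Question 16]{KN}. This fails for $d=3$, even when $n$ is fixed.

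\begin{theorem}
Let $n\geq5$ and $k\geq1$. There is a $3$-generated finite group $L$ which is generated by subgroups isomorphic to $\Alt(n)$, but not by the images of any $k$ homomorphisms $\Alt(n)\to L$.
\end{theorem}

\begin{proof}
Choose a prime $\ell$ with $n/2<\ell\leq n$, and an odd integer $M>k\ell\,n!$. Let $P=\Alt(M)$, and let $B=\Alt(n)$ act on the first $n$ points. Every element of order $\ell$ in $B$ is an $\ell$-cycle.

Let $c\in P$ have order $\ell$ without being an $\ell$-cycle, and put $C=\langle c\rangle$. Let $W$ be the $P$-module coinduced from the trivial $C$-module $\F_\ell$. By Shapiro's lemma, the class of the extension $\Z/\ell^2\Z$ in $\HH^2(C;\F_\ell)$ comes from a class in $\HH^2(P;W)$. This defines an extension $R_c$ of $P$ by $W$ which does not split over $C$. Thus $c$ has no lift of order $\ell$ to $R_c$. On the other hand, $B$ meets every conjugate of $C$ trivially. So $W$ is a free $\F_\ell[B]$-module, and $R_c$ splits over $B$.

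Let $R$ be the fiber product over $P$ of all the groups $R_c$, and lift $B$ to a subgroup $\widetilde{B}\simeq B$ of $R$. Let $L\subseteq R$ be minimal among the subgroups which contain $\widetilde{B}$ and map onto $P$. The group $P$ is generated by $B$ and an $M$-cycle. By minimality, $L$ is generated by $\widetilde{B}$ and one more element, so it is $3$-generated. The normal closure of $\widetilde{B}$ in $L$ also maps onto the simple group $P$, so it equals $L$. Hence $L$ is generated by conjugates of $\widetilde{B}$.

Now consider any homomorphism $\Alt(n)\to L$. By the choice of $R$, an element of order $\ell$ in $\Alt(n)$ maps to the identity or to an $\ell$-cycle in $P$. Such elements generate $\Alt(n)$, so the image of $\Alt(n)$ in $P$ moves at most $\ell\,n!$ points. Any $k$ such images have a common fixed point, and so cannot generate $P$.
\end{proof}

\end{document}
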